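\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Tree}{\mathrm{T}_\infty(d)}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{One automorphism disproves Odoni's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dittmann and Kadets proved that every countable Hilbertian field of characteristic zero has a Hilbertian algebraic extension over which all arboreal Galois representations have infinite index. We give a short proof. The largest Galois extension fixed by a single automorphism always has the infinite index property, and specializing at a sum of square roots shows that this extension is usually Hilbertian.
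\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

Let $K$ be a field and let $f \in K[x]$ be a polynomial of degree $d \geqslant 2$ whose iterates $f^{\circ n}$ are all separable. Place the roots of $f^{\circ n}$ on level $n$, and for $n \geqslant 1$ join each root $\alpha$ to $f(\alpha)$ on the previous level. This gives the complete $d$-ary tree $\Tree$, rooted at $0$. The action of the absolute Galois group on this tree is the \emph{arboreal representation} $\phi_f \colon \Gal_K \to \Aut \Tree$. Whenever we speak of $\phi_f$, separability of the iterates is understood.

Having shown that $\phi_f$ is onto for the generic polynomial in characteristic zero, Odoni proposed the following.

\begin{conjecture}[{\cite[Conjecture 7.5]{Odoni}}]
Over any Hilbertian field of characteristic zero, and in any degree $d \geqslant 2$, some monic polynomial has a surjective arboreal representation.
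\end{conjecture}

This holds over number fields; see \cite{Specter}, \cite{BJ}, \cite{Kadets}. Dittmann and Kadets showed that in general it fails, in a strong form.

\begin{theorem}[{\cite[Theorem 1.2]{DK}}]\label{T:DK}
Every countable Hilbertian field $k$ of characteristic zero has a Hilbertian algebraic extension $F$ such that $\phi_f(\Gal_F)$ has infinite index in $\Aut \Tree$ for all $d \geqslant 2$ and all $f \in F[x]$ of degree $d$.
\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{T:DK}. We use the following fields, which were studied by Jarden \cite{Jarden} and by Bary-Soroker and Fehm \cite{BSF}.

\begin{definition}
For a Galois extension $\Omega/k$ and an element $\sigma \in \Gal_k$, put
\[
\Omega[\sigma] = \{ y \in \Omega : \sigma \text{ fixes every $k$-conjugate of } y \}.
\]
This is the largest Galois subextension of $\Omega/k$ on which $\sigma$ acts trivially.
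\end{definition}

\begin{theorem}\label{T:main}
Let $k$ be a field of characteristic zero, and let $\Omega/k$ be a Galois extension that is closed under taking square roots.
\begin{enumerate}
\item If $k$ is countable and Hilbertian, then $\Omega[\sigma]$ is Hilbertian for a dense set of $\sigma \in \Gal_k$.
\item For \emph{every} $\sigma \in \Gal_k$ and every polynomial $f$ of degree $d \geqslant 2$ over $F = \Omega[\sigma]$, the group $\phi_f(\Gal_F)$ has infinite index in $\Aut \Tree$.
\end{enumerate}
\end{theorem}

Theorem \ref{T:DK} follows by taking $\Omega = \kbar$. Taking for $\Omega$ the quadratic closure of $k$ instead, we also obtain the refinement in \cite{DK} that $[F:k]$ can be a supernatural power of two. In both cases $F/k$ is Galois.

We know of three earlier proofs of Theorem \ref{T:DK}. The first proof in \cite{DK} rests on an auxiliary theorem about ``vast'' extensions, which we neither use nor reprove. It builds a tower of fields that cuts down the arboreal representations one after another while protecting earlier irreducible specializations. The second proof in \cite{DK} omits types in the theory of Hilbertian pseudo-algebraically closed fields. The third proof, and the closest to ours, is due to Gotshall \cite{Gotshall}, who was the first to apply the fields $\kbar[\sigma]$ to this problem. As part of a more general result on iterated monodromy groups in arbitrary characteristic, he shows that they are counterexamples for almost all $\sigma$. He quotes their Hilbertianity from \cite{BSF}, and obtains infinite index by a Borel--Cantelli argument that discards a null set of $\sigma$ for each polynomial.

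In all three proofs the field is chosen subject to countably many conditions coming from the polynomials $f$. Part (2) of Theorem \ref{T:main}, whose proof takes a few lines, shows that no such conditions are needed. What remains is part (1), which does not involve dynamics. It is the Baire category analogue, for our fields $\Omega$, of the theorems of \cite{Jarden} and \cite{BSF}. The first of these relies on theorems of Roquette and Melnikov, and the second on Haran's twisted wreath products \cite{Haran}. We use neither, and instead apply Hilbert's irreducibility theorem once, to a product of curves.

Several ingredients are borrowed. The sign characters are used to detect infinite index in \cite{DK}. The idea of letting one automorphism act differently above different conjugates of a point underlies the wreath product argument of \cite[Section 4]{BSF}. Dittmann and Fehm \cite{DF} express Hilbertianity through countably many open conditions, in the space of subfields of $\overline{\mathbb{Q}}$.

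\section{A Galois construction of a counterexample}\label{S:construction}

All fields below have characteristic zero, and algebraic extensions of $k$ are taken inside a fixed algebraic closure $\kbar$. We use the definition of Hilbertianity which says that the affine line is not thin.

\begin{definition}\label{D:Hilbertian}
A field $F$ is \emph{Hilbertian} if for any absolutely irreducible $g_1, \dots, g_m \in F[T,X]$, monic of degree at least $2$ in $X$, there is an $a \in F$ such that no $g_i(a,X)$ has a root in $F$.
\end{definition}

\begin{remark}
For the equivalence with the other usual definitions see \cite[Sections 13.1 and 13.5]{FJ} or \cite[Chapter 3]{Serre}. One often asks that $a$ also avoid a given finite subset of $F$. This changes nothing, since adding $X^2-(T-b)$ to the list forces $a \neq b$.
\end{remark}

The only property of Hilbertian fields that we need is the irreducibility theorem itself, in the following textbook form.

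\begin{theorem}[{Hilbert irreducibility, \cite[Corollary 12.2.3]{FJ}}]\label{T:HIT}
Let $L$ be a finite extension of a Hilbertian field $k$, let $V$ be an integral $L$-variety, and let $\pi \colon V \to \A^m_L$ be finite and surjective. Then the points $t \in k^m$ for which $\Gal_L$ acts transitively on the fiber $\pi^{-1}(t) \subset V(\kbar)$ are Zariski dense.
\end{theorem}

The reference is phrased in terms of polynomials. To translate, note that over a dense open subset of $\A^m_L$ the variety $V$ is the hypersurface defined by the minimal polynomial of a primitive element of its function field.

\begin{proof}[Proof of Theorem \ref{T:main}(1)]
Let $g = (g_1, \dots, g_m)$ be a list of irreducible polynomials in $\kbar[T,X]$, monic of degree at least $2$ in $X$. Let $U_g$ be the set of $\sigma \in \Gal_k$ such that
\begin{itemize}
\item[(a)] $\sigma$ moves a coefficient of some $g_i$, or
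\item[(b)] there is an $a \in \Omega[\sigma]$ such that no $g_i(a,X)$ has a root in $\Omega[\sigma]$.
\end{itemize}
If $\sigma$ lies in all of the countably many sets $U_g$, then $\Omega[\sigma]$ is Hilbertian. Each $U_g$ is open, because whether a given element lies in $\Omega[\sigma]$ depends only on the action of $\sigma$ on its finitely many conjugates. By Baire's theorem for the compact group $\Gal_k$, it suffices to show that $U_g$ is dense. So let $\tau \in \Gal_k$, and let $L/k$ be a finite Galois extension containing the coefficients of the $g_i$. We must find $\sigma \in U_g \cap \tau\Gal_L$. By (a) we may assume that $\tau$ fixes these coefficients.

The linear forms
\[
\ell_i(u) = u_1 + \dots + u_i - u_{i+1} - \dots - u_m \qquad (1 \leqslant i \leqslant m)
\]
are independent, since $\ell_1 + \ell_m = 2u_1$ and $\ell_i - \ell_{i-1} = 2u_i$ for $i \geqslant 2$. Hence the $L$-variety
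\[
V = \{ (u,x) \in \A^m \times \A^m : g_i(\ell_i(u), x_i) = 0 \text{ for all } i \}
\]
is isomorphic to the product of the geometrically integral curves $g_i = 0$, and so is integral. The map $\pi \colon V \to \A^m_L$ given by $\pi(u,x) = (u_1^2, \dots, u_m^2)$ is finite and surjective. By Theorem \ref{T:HIT} there is a $t \in k^m$ such that $\Gal_L$ is transitive on $Z = \pi^{-1}(t)$. Choosing $t$ outside a proper closed subset, we may assume that all $g_i(\ell_i(u), X)$ are separable for $(u,x) \in Z$.

Fix $(u,x) \in Z$, and for each $i$ choose a root $x_i' \neq x_i$ of $g_i(\ell_i(u), X)$. Then $(u,x') \in Z$. Since $\tau$ permutes $Z$ and $\Gal_L$ is transitive on $Z$, some $\sigma \in \tau\Gal_L$ sends $(u,x)$ to $(u,x')$. Thus \emph{$\sigma$ fixes every $u_i$ and moves every $x_i$}.

We check (b) for $a = u_1 + \dots + u_m$. Each $u_i$ is a square root of an element of $k$ and is fixed by $\sigma$, so it lies in $\Omega[\sigma]$. Hence $a \in \Omega[\sigma]$. Now let $y$ be a root of some $g_i(a,X)$. As
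\[
a = \ell_i(u_1, \dots, u_i, -u_{i+1}, \dots, -u_m),
\]
there is a point $(v,w) \in Z$ with $w_i = y$. By transitivity $y$ is conjugate to $x_i$, which $\sigma$ moves. Therefore $y \notin \Omega[\sigma]$.
\end{proof}

For part (2) we need one fact about the tree. Recording the sign of the permutation induced on each level gives a continuous homomorphism
\[
\sgn \colon \Aut \Tree \to \prod_{n \geqslant 1} \{\pm 1\}.
\]
Exchanging two siblings on level $n$, together with their subtrees, is odd on level $n$ and trivial on the earlier levels. So $\sgn$ has dense image, and by compactness it is surjective. In particular, a subgroup of finite index has infinite image under $\sgn$.

\begin{proof}[Proof of Theorem \ref{T:main}(2)]
Let $K \subset F$ be the finite extension of $k$ generated by the coefficients of $f$, so that $\chi = \sgn \circ \phi_f$ is defined on $\Gal_K$. By the definition of $F$, the subgroup $\Gal_F \subset \Gal_K$ is topologically generated by $\Gal_\Omega$ and the conjugates $\rho\sigma\rho^{-1}$ with $\rho \in \Gal_k$. Since $\Omega$ has no quadratic extension, $\chi$ is trivial on $\Gal_\Omega$. Since the target of $\chi$ is abelian, $\chi(\rho\sigma\rho^{-1})$ depends only on the coset $\Gal_K \rho$, and so takes at most $[K:k]$ values. Hence $\chi(\Gal_F)$ has at most $2^{[K:k]}$ elements, and $\phi_f(\Gal_F)$ has infinite index.
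\end{proof}

This completes the proof of Theorem \ref{T:main}, and with it that of Theorem \ref{T:DK}.

\begin{remark}
The proof of part (1) also shows that $\Omega[\sigma]$ is Hilbertian for almost all $\sigma$ with respect to the Haar measure $\mu$, which is a case of \cite[Theorem 1.1]{BSF}. Indeed, the number $N = |Z| = 2^m \prod_i \deg_X g_i$ does not depend on $L$, and the proof shows that $U_g$ fills at least the proportion $1/N$ of every coset $\tau\Gal_L$. The closed complement $B$ of $U_g$ therefore satisfies $\mu(B) \leqslant (1-1/N)\,\mu(B \Gal_L)$. As $L$ grows, $\mu(B\Gal_L)$ decreases to $\mu(B)$, so $\mu(B) = 0$.

Jarden \cite{Jarden} proved that for countable Hilbertian $k$ the field $\kbar[\sigma]$ is pseudo-algebraically closed for almost all $\sigma$. With this additional input, the field $F$ in Theorem \ref{T:DK} can be taken pseudo-algebraically closed, as in \cite[Theorem 3.1]{DK} and \cite{Gotshall}.
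\end{remark}

\end{document}
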